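\documentclass{amsart}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimH}{\dim_{H}}
\newcommand{\dimB}{\dim_{B}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Failure of the Hunt-Kaloshin theorems in Banach spaces]{The Hunt-Kaloshin projection theorems fail in every Banach space without cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was asserted by Hunt and Kaloshin, and by Ott, Hunt and Kaloshin, that a typical projection of a compact subset of a Banach space loses at most a factor $1/(1+\tau)$ in H\"older regularity and in Hausdorff dimension, where $\tau$ is the thickness exponent of the set. We disprove both assertions and show that the optimal factor is $\max\{0,(2-\tau)/(2+\tau)\}$. We also characterize the Banach spaces in which the Hilbert space factor $1/(1+\tau/2)$ remains valid.
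\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a compact subset of a real Banach space $X$, with Hausdorff dimension $\dimH E$ and upper box dimension $\dimB E$. A \emph{projection} will mean a bounded linear map $L\colon X\to\R^k$. When $X$ is finite dimensional, two classical facts describe almost every projection. By the theorem of Marstrand and Mattila \cite{mattila}, $L(E)$ has dimension $\min\{k,\dimH E\}$. Secondly, if $k>2\dimB E$, then $L$ is injective on $E$ and its inverse is H\"older continuous with any exponent less than $1-2\dimB E/k$.

The study of attractors of evolution equations calls for such statements in infinite dimensions, see \cite{mane,foias-olson,robinson-book}. Here ``almost every'' is replaced by prevalence \cite{hsy}. A set of projections is \emph{prevalent} if its complement lies in a Borel set all of whose translates are null for one compactly supported probability measure. Prevalent sets are nonempty and are closed under countable intersections. Even so, both facts fail in general, and Hunt and Kaloshin \cite{hk} introduced an exponent to measure the failure. Let $n(E,\eps)$ be the least positive integer $n$ such that every point of $E$ is within $\eps$ of one linear subspace of dimension at most $n$. The \emph{thickness} of $E$ is
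\[\tau(E)=\limsup_{\eps\to0}\frac{\log n(E,\eps)}{\log(1/\eps)}.\]
We say that \emph{the projection theorems hold for $E$ with factor $\gamma$} if, for every $k$,
\begin{itemize}
\item[(A)] a prevalent $L\colon X\to\R^k$ satisfies $\dimH L(E)\ge\min\{k,\gamma\dimH E\}$;
\item[(B)] if $0<\theta<\gamma(1-2\dimB E/k)$, then for a prevalent $L\colon X\to\R^k$ there is a $C$ such that $\|x-y\|\le C|Lx-Ly|^\theta$ for all $x,y\in E$.
\end{itemize}

In a Hilbert space they hold with $\gamma=1/(1+\tau(E)/2)$. Part (B) is due to Hunt and Kaloshin \cite{hk}, and part (A) to Ott, Hunt and Kaloshin \cite{ohk}. These two papers also state that in an arbitrary Banach space one may take
\begin{equation}\label{claim}
\gamma=\frac1{1+\tau(E)}.
\end{equation}
However, the Banach space argument of \cite{hk} is incomplete: it extends functionals from a finite dimensional subspace to $X$, and Hahn-Banach extensions cannot in general be chosen linearly. Robinson \cite{robinson} therefore introduced a different exponent, the \emph{dual thickness} $\tau^*(E)$, and proved (B) with $\gamma=1/(1+\tau^*(E))$. In terms of the thickness itself, Margaris and Robinson \cite{margaris-robinson} proved (B) with $\gamma=(1-\tau(E))/(1+\tau(E))$ when $\tau(E)<1$. To our knowledge it has remained open whether \eqref{claim} is true, whether $\tau^*\le\tau$, and whether finite thickness guarantees any positive factor at all.

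All three questions have a negative answer. Let $p(X)\in[1,2]$ be the supremum of the Rademacher types of $X$, and $q(X)\in[2,\infty]$ the infimum of its cotypes. For example $q(L^q)=q$ for $q\ge2$, and $c_0$ and $C[0,1]$ are \emph{without cotype}, that is, $q(X)=\infty$. Put
\[\gamma_q(\tau)=\begin{cases}\dfrac{1-(\frac12-\frac1q)\tau}{1+\tau/2}&\text{if }0\le\tau\le2,\\[3mm]
\dfrac1{1+(q-1)\tau/2}&\text{if }2\le\tau\le\infty,\end{cases}\]
where $1/\infty=0$. Thus $\gamma_2(\tau)=1/(1+\tau/2)$ and $\gamma_\infty(\tau)=\max\{0,\frac{2-\tau}{2+\tau}\}$.

\begin{theorem}\label{thm}
Let $X$ be an infinite dimensional Banach space, $q=q(X)$, $0<s<\infty$ and $0<\tau\le\infty$. There is a compact $E\subset X$ with $\dimH E=s$ and $\tau(E)\le\tau$ such that every projection $L$ satisfies
\[\dimH L(E)\le\gamma_q(\tau)\,s,\]
and no projection has an inverse on $L(E)$ that is H\"older continuous with an exponent greater than $\gamma_q(\tau)$. If $\gamma_q(\tau)>0$, then $\dimB E<\infty$.
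\end{theorem}

We have $\gamma_q(\tau)<1/(1+\tau)$ if $q=\infty$ and $0<\tau<\infty$, and also if $q>3$ and $2\le\tau<\infty$. So (A) and (B) are both false with the factor \eqref{claim} as soon as $q(X)>3$. In a space without cotype, a set of thickness at most $2$ can have any dimension while all its projections have dimension zero. In such a space the sets obtained for $\tau<2$ satisfy $\tau^*(E)\ge2\tau/(2-\tau)$, by Robinson's theorem. Hence the dual thickness is not bounded by any function of the thickness.

The factors in Theorem \ref{thm} are the correct ones.

\begin{theorem}\label{sharp}
Let $E$ be a compact subset of an infinite dimensional Banach space $X$ and let $\tau=\tau(E)$. The projection theorems hold for $E$ with factor $\gamma_\infty(\tau)$. They hold with factor $\gamma_{q(X)}(\tau)$ if $X$ has type $2$ and $\tau\le2$, and for all $\tau$ if $X=L^q[0,1]$ with $q$ an even integer.
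\end{theorem}

We can also say exactly how far the Hilbert space theorems extend.

\begin{theorem}\label{char}
In an infinite dimensional Banach space $X$, the projection theorems hold with factor $1/(1+\tau(E)/2)$ for every compact $E$ if and only if $p(X)=q(X)=2$.
\end{theorem}

The plan of the construction comes from the counterexample of Bate, Cs\"ornyei and Wilson \cite{bcw} to the Besicovitch-Federer theorem. Following Dvoretzky and Rogers \cite{dvore}, they place finite dimensional Euclidean blocks in $X$ to obtain vectors whose norms are not summable although their images under each functional are. A set built on these vectors is then much better behaved under every projection than it is in $X$. In the spaces $\ell_p$, the weak summability of the unit vectors was already used in \cite{hk} to force a drop in dimension. We use the same mechanism, with $\ell_q^N$ in place of the Euclidean blocks.

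What is new is the use of a second property of these blocks. When $q>2$, the $N$ unit vectors of $\ell_q^N$ lie close to a subspace of dimension much less than $N$. This is a classical fact about Kolmogorov widths, going back to Kashin \cite{kashin}. The functionals are thus spread over $N$ directions, while the thickness counts far fewer.

A simple case shows the effect. Let $E=\{0\}\cup\{n^{-1/2}e_n:n\ge1\}\subset c_0$. For any projection, $\sum|Le_n|<\infty$, so $|Le_n|\le1/n$ infinitely often and the inverse cannot have an exponent above $1/3$. To approximate $E$ within $\eps$, we keep the first $\eps^{-1}$ coordinates and discard the points with $n>\eps^{-2}$. The other points have norm at most $\eps^{1/2}$, and by Proposition \ref{blocks} below they cost only $O(\eps^{-1}\log(1/\eps))$ further dimensions. So $\tau(E)\le1$, and \eqref{claim} would predict exponents arbitrarily close to $1/2$.

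Section \ref{s:blocks} provides the blocks, and in Section \ref{s:set} we use them as the digits of a Cantor set. Its thickness is estimated in Section \ref{s:thick} and its projections in Section \ref{s:proj}. In Section \ref{s:concl} we deduce Theorem \ref{thm} and then prove the converse results.

\bigskip
From now on $X$ is an infinite dimensional real Banach space with norm $\|\cdot\|$, and $|\cdot|$ is the Euclidean norm. Logarithms are natural, and $\HH^s$ is $s$-dimensional Hausdorff measure.

\section{Construction of the blocks}\label{s:blocks}

Let $1/2\le\kappa\le1$ and $N\ge2$. We call $B=\{y_1,\dots,y_N\}\subset X$ a \emph{$\kappa$-block} of length $N$ if
\begin{itemize}
\item[(i)] $\|y_i\|\le2$ for all $i$, and $\|y_i-y_l\|\ge1$ for $i\ne l$;
\item[(ii)] $\bigl(\sum_{i=1}^N|x^*(y_i)|^{1/\kappa}\bigr)^\kappa\le2\|x^*\|$ for every $x^*\in X^*$.
\end{itemize}

\begin{proposition}\label{blocks}
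Let $p=p(X)$ and $q=q(X)$.
\begin{itemize}
\item[(a)] For every $N\ge2$ there is a $(1-1/q)$-block $B$ of length $N$ such that
\[n(B,\rho)\le1+16\rho^{-2}N^{2/q}\log N\quad\text{for all }\rho>0.\]
\item[(b)] If $p<2$, there is a $\delta\in(0,1)$ such that, whenever $N$ is a sufficiently large power of $2$, there is a $\frac12$-block $B$ of length $N$ with $n(B,2N^{-\delta})\le N^{1-\delta}$.
\end{itemize}
\end{proposition}

We rely on two known results. The first is the Maurey-Pisier theorem \cite{maurey-pisier}, which for the exponent $2$ reduces to Dvoretzky's theorem: for $r\in\{p(X),q(X)\}$ and every $N$ there is a linear $U\colon\ell_r^N\to X$ with
\begin{equation}\label{U}
\|u\|_r\le\|Uu\|\le2\|u\|_r\quad\text{for all }u.
\end{equation}
The second is a theorem of Malykhin \cite{malykhin}, based on the construction of Alman and Williams \cite{alman-williams}: for $1\le p<2$ there is a $\delta\in(0,1)$ such that, for all large $N$, the first $N$ Walsh functions lie within $N^{-\delta}$ of a subspace of $L^p[0,1]$ of dimension at most $N^{1-\delta}$. Part (b), and with it this theorem, is needed only for Theorem \ref{char}.

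\begin{proof}
(a) Take $U$ as in \eqref{U} with $r=q$, and let $y_i=Ue_i$. Then (i) is clear, and (ii) says that $\|U^*\|\le2$.

Given $\rho$, put $\eta=\rho N^{-1/q}/2$ and let $m$ be the least integer greater than $4\eta^{-2}\log N$. Choose $a_1,\dots,a_N\in\{-1,1\}^m$ independently and uniformly. By Hoeffding's inequality, for $i\neq l$,
\[\PP(|\langle a_i,a_l\rangle|>\eta m)\le2e^{-\eta^2m/2}<2N^{-2}.\]
There are fewer than $N^2/2$ pairs, so for some choice none of these events occurs. The vectors $v_i=(\langle a_i,a_l\rangle/m)_{l=1}^N$ span a space of dimension at most $m$, and $\|v_i-e_i\|_q\le\eta N^{1/q}=\rho/2$. Thus $\|Uv_i-y_i\|\le\rho$ and $n(B,\rho)\le m$.

(b) The first $N$ Walsh functions $w_i$ span the space $W\subset L^p[0,1]$ of functions that are constant on the dyadic intervals of length $1/N$. This space is isometric to $\ell_p^N$, so we may take $U\colon W\to X$ as in \eqref{U} and put $y_i=Uw_i$. Since $\|w_i\|_p=1$ and $\|w_i-w_l\|_p=2^{1-1/p}$, we have (i). The functional $U^*x^*$ is given by a function whose $L^{p/(p-1)}$ norm, and hence whose $L^2$ norm, is at most $2\|x^*\|$. So (ii) is Bessel's inequality. Finally, conditional expectation projects $L^p$ contractively onto $W$. Malykhin's subspace can therefore be taken inside $W$, and we apply $U$ to it.
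\end{proof}

\section{Construction of the set $E$}\label{s:set}

Fix $0<s<\infty$, $0<D\le\infty$ and one of the two families of blocks in Proposition \ref{blocks}, with its exponent $\kappa$. Starting from a large $\lambda_1>0$, we define $N_j$ and $\lambda_{j+1}$ recursively. Let $N_j$ be the least power of $2$ that is at least $e^{D\lambda_j}$ if $D<\infty$, and at least $e^{j\lambda_j}$ if $D=\infty$. Put
\begin{equation}\label{param}
r_j=e^{-\lambda_j},\qquad D_j=\frac{\log N_j}{\lambda_j},\qquad\lambda_{j+1}=\lambda_j+\frac{\log N_j}{s}=\Bigl(1+\frac{D_j}s\Bigr)\lambda_j.
\end{equation}
Then $D_j\ge\min\{D,1\}$, so the $\lambda_j$ grow at least geometrically and $D_j\to D$. In particular
\begin{equation}\label{m}
m(t):=\#\{j:\lambda_j<t\}=O(\log t)\quad\text{as }t\to\infty.
\end{equation}
We take $\lambda_1$ so large that $r_{j+1}\le r_j/10$ for all $j$ and that the chosen family contains a block $B_j=\{y_{j,1},\dots,y_{j,N_j}\}$ of each length $N_j$.

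Let $x_{j,i}=r_jy_{j,i}$ and $\Omega=\prod_j\{1,\dots,N_j\}$. Define
\[f(\omega)=\sum_{j=1}^\infty x_{j,\omega_j}\quad(\omega\in\Omega),\qquad E=f(\Omega).\]
If $\omega$ and $\omega'$ first differ in the $j$th digit, then (i) and $\sum_{l>j}r_l\le r_j/9$ give
\begin{equation}\label{sep}
r_j/2\le\|f(\omega)-f(\omega')\|\le5r_j.
\end{equation}
Thus $f$ is continuous and injective, and $E$ is compact.

\begin{lemma}\label{dim}
We have $0<\HH^s(E)<\infty$ and $\dimB E\le s+D$.
\end{lemma}

\begin{proof}
By \eqref{param}, $N_1\cdots N_{j-1}=(r_1/r_j)^s$. Fixing the first $j-1$ digits divides $E$ into this many pieces of diameter at most $5r_j$, so $\HH^s(E)\le(5r_1)^s$.

Let $\nu$ be the image under $f$ of the uniform product measure. It has no atoms. If $A\subset E$ is closed and has at least two points, let $j$ be the first digit that is not constant on $f^{-1}(A)$. Then $\nu(A)\le(r_j/r_1)^s\le(2\diam A/r_1)^s$ by \eqref{sep}. Hence $\HH^s(E)>0$.

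If $5r_{j+1}\le\eps<5r_j$, then $E$ is covered by $N_1\cdots N_j\le r_j^{-s-D_j}\le(5/\eps)^{s+D_j}$ sets of diameter at most $\eps$. This bounds the box dimension.
\end{proof}

\section{Thickness of the set $E$}\label{s:thick}

\begin{proposition}\label{thick}
Let $q=q(X)$ and $\alpha=\frac12-\frac1q$. If $E$ is built from the blocks of Proposition \ref{blocks}(a), then
\[\tau(E)\le\begin{cases}D/(1+\alpha D)&\text{if }D\le q\text{ and }D<\infty,\\ 2D/q&\text{if }q\le D<\infty,\\ 2&\text{if }q=D=\infty.\end{cases}\]
If it is built from the blocks of Proposition \ref{blocks}(b) and $D=1$, then $\tau(E)<1$.
\end{proposition}

\begin{proof}
Let $t$ be large, $\eps=e^{-t}$ and $m=m(t)$. The terms of $f(\omega)$ with $j>m$ have a sum of norm at most $3r_{m+1}\le3\eps$. For each $j\le m$ we approximate $r_jB_j$ within $\eps/m$ by a subspace, and we add these subspaces together. This gives
\begin{equation}\label{sum}
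n(E,4\eps)\le\sum_{j=1}^m n(B_j,\rho_j),\qquad\rho_j=e^{\lambda_j-t}/m.
\end{equation}
By \eqref{m}, it is enough to bound $t^{-1}\log n(B_j,\rho_j)$ uniformly in $j\le m$. Note that $\lambda_j<t$ for these $j$, and that $n(B_j,\rho_j)\le N_j$.

Consider first the blocks (a) with $D<\infty$. Since $N_j\le2e^{D\lambda_j}$, we obtain
\[\log n(B_j,\rho_j)\le\min\Bigl\{D\lambda_j,\ 2(t-\lambda_j)+\frac{2D}q\lambda_j\Bigr\}+O(\log t).\]
If $D\le q$, the first term in the minimum is increasing in $\lambda_j$ and the second is nonincreasing. They agree at $\lambda_j=t/(1+\alpha D)$, so the minimum is at most $Dt/(1+\alpha D)$. If $D\ge q$, the second term is nondecreasing in $\lambda_j$, and so it is at most $2Dt/q$.

If $q=D=\infty$, then $N_j^{2/q}=1$ and $\log N_j\le j\lambda_j+1\le mt+1$. Hence $\log n(B_j,\rho_j)\le2t+O(\log t)$.

Now consider the blocks (b) with $D=1$, so that $e^{\lambda_j}\le N_j\le2e^{\lambda_j}$. If $\rho_j\ge2N_j^{-\delta}$, then $n(B_j,\rho_j)\le2e^{(1-\delta)t}$. Otherwise $(1+\delta)\lambda_j<t+\log(2m)$, and so $n(B_j,\rho_j)\le N_j\le4me^{t/(1+\delta)}$. Therefore $\tau(E)\le1/(1+\delta)$.
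\end{proof}

\section{Projections of the set $E$}\label{s:proj}

In this section only (i) and (ii) are used, so either family of blocks is allowed.

\begin{proposition}\label{proj}
Every projection $L$ satisfies $\dimH L(E)\le s/(1+\kappa D)$. If $\|x-y\|\le C|Lx-Ly|^\theta$ for all $x,y\in E$, with $\theta>0$, then $\theta\le1/(1+\kappa D)$.
\end{proposition}

We apply (ii) to each coordinate of $L$. After multiplying $L$ by a positive constant, we may assume that
\begin{equation}\label{weak}
\sum_{i=1}^{N_j}|Ly_{j,i}|^{1/\kappa}\le1\quad\text{for every }j.
\end{equation}
So $L$ shrinks most vectors of $B_j$ by a factor of order $N_j^{-\kappa}$. To bound the Hausdorff dimension we must also handle the points that use the exceptional vectors, which we do by assigning weights to the digits. Let
\[p_{j,i}=\max\{|Ly_{j,i}|^{1/\kappa},1/N_j\},\qquad\text{so that}\quad\frac1{N_j}\le p_{j,i}\le1,\quad\sum_ip_{j,i}\le2.\]
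For $\omega\in\Omega$ and $T>0$ put
\[a_j=-\log p_{j,\omega_j},\qquad u_j=\lambda_j+\kappa a_j,\qquad F_\omega(T)=\sum_{j:\,u_j<T}a_j.\]
Then $u_j\ge\lambda_j$ and $0\le a_j\le D_j\lambda_j$, and
\begin{equation}\label{au}
|Lx_{j,\omega_j}|\le e^{-u_j},\qquad a_j\le\frac{D_j}{1+\kappa D_j}\,u_j.
\end{equation}
One may think of $F_\omega(T)$ as the cost of specifying those digits of $\omega$ that $L$ can detect at scale $e^{-T}$.

\begin{lemma}\label{cost}
Let $\beta>s/(1+\kappa D)$. For every $\omega\in\Omega$ there are arbitrarily large $T$ with $F_\omega(T)<\beta T$.
\end{lemma}

\begin{proof}
Write $F=F_\omega$ and suppose that $F(T)\ge\beta T$ for all $T\ge T_0$. As $D_j\to D$, there is a $\vartheta\in(0,1)$ such that $s/(1+\kappa D_j)\le\vartheta\beta$ for all large $j$. By increasing $T_0$, we may assume that this holds whenever $u_j\ge T_0$. For these $j$, \eqref{au} gives
\[a_j\le\frac{\vartheta D_j}{s}\,\beta u_j\le\frac{\vartheta D_j}s\,F(u_j).\]
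Now $F$ is a left continuous step function whose jump at $u$ is $\sum_{j:\,u_j=u}a_j$. So at a point $u\ge T_0$ it is multiplied by at most $\prod_{j:\,u_j=u}(1+\vartheta D_j/s)$. Only indices $j\le n$ can have $u_j<\lambda_{n+1}$. Therefore, by \eqref{param}, for all large $n$,
\[\beta\le\frac{F(\lambda_{n+1})}{\lambda_{n+1}}\le\frac{F(T_0)}{\lambda_1}\prod_{j=1}^n\frac{1+\vartheta D_j/s}{1+D_j/s}.\]
Since $D_j\ge\min\{D,1\}$, the product tends to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
Fix $\beta'>\beta>s/(1+\kappa D)$, and for a positive integer $T$ let
\[\Omega_T=\{\omega:F_\omega(T)\le\beta(T+1)\}.\]
By Lemma \ref{cost} and the monotonicity of $F_\omega$, every $\omega$ belongs to infinitely many $\Omega_T$.

Fix $T$ and write $m=m(T)$. A \emph{pattern} is a set $I\subset\{1,\dots,m\}$ together with a choice of digits $(\omega_j)_{j\in I}$, and its weight is $\prod_{j\in I}p_{j,\omega_j}$. The total weight of all patterns is $\prod_{j\le m}(1+\sum_ip_{j,i})\le3^m$. To $\omega\in\Omega_T$ we assign the pattern given by $I=\{j:u_j<T\}$ and the digits of $\omega$. Its weight is $e^{-F_\omega(T)}\ge e^{-\beta(T+1)}$, so at most $3^me^{\beta(T+1)}$ patterns arise in this way. Moreover, by \eqref{au},
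\[\Bigl|Lf(\omega)-\sum_{j\in I}Lx_{j,\omega_j}\Bigr|\le\sum_{j\notin I}e^{-u_j}\le me^{-T}+\sum_{j>m}r_j\le(m+2)e^{-T}.\]
Thus $Lf(\Omega_T)$ is covered by $3^me^{\beta(T+1)}$ or fewer balls of radius $(m+2)e^{-T}$. By \eqref{m},
\[\sum_T3^{m(T)}e^{\beta(T+1)}\bigl((m(T)+2)e^{-T}\bigr)^{\beta'}<\infty.\]
The balls belonging to any tail of this series cover $L(E)$. Hence $\HH^{\beta'}(L(E))=0$, which proves the first statement.

For the second, \eqref{weak} provides, for each $j$, two indices $i$ with $|Ly_{j,i}|^{1/\kappa}\le2/N_j$. Take two points of $E$ that have these as their $j$th digits and agree in all other digits. They are at least $r_j$ apart, while their images are at most $2r_j(2/N_j)^\kappa\le4r_j^{1+\kappa D_j}$ apart. So $r_j\le C4^\theta r_j^{\theta(1+\kappa D_j)}$, and we let $j\to\infty$.
\end{proof}

\section{Conclusion}\label{s:concl}

\begin{proof}[Proof of Theorem \ref{thm}]
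We use the blocks of Proposition \ref{blocks}(a), for which $\kappa=1-\frac1q=\frac12+\alpha$. If $\gamma_q(\tau)>0$, take
\[D=\frac{\tau}{1-\alpha\tau}\le q\quad\text{if }\tau\le2,\qquad D=\frac{q\tau}2\ge q\quad\text{if }\tau>2.\]
In both cases $D<\infty$ and $1/(1+\kappa D)=\gamma_q(\tau)$, and Proposition \ref{thick} gives $\tau(E)\le\tau$. If $\gamma_q(\tau)=0$, take $D=\infty$. Then either $\tau=\infty$, or $q=\infty$ and $\tau\ge2$, so again $\tau(E)\le\tau$. The other claims follow from Lemma \ref{dim} and Proposition \ref{proj}.
\end{proof}

\bigskip
It remains to find good projections. We follow the probabilistic scheme of \cite{hk,ohk}, and the only change is in the choice of the random functionals. Since we cannot extend them from a subspace for free, we keep track of the distance from the subspace up to which they are still effective.

Let $0\le a\le b$. We say that $X$ has \emph{property $G(a,b)$} if there is a constant $K$ with the following property. For every $d\ge1$ and every subspace $V$ of dimension at most $d$, there is a centred Gaussian random element $g$ of a finite dimensional subspace of $X^*$ such that $\EE\|g\|\le K$ and
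\begin{equation}\label{G}
(\EE\,g(z)^2)^{1/2}\ge d^{-b}\|z\|\quad\text{whenever}\quad\dist(z,V)\le\frac{\|z\|}{Kd^a}.
\end{equation}
It is enough to check this when $\dim V=d$. We will use the following results on a $d$-dimensional subspace $V\subset X$.
\begin{itemize}
\item There is a linear $T\colon X\to\ell_2^d$ with $|Tv|\ge\|v\|$ for $v\in V$ and $\|T\|\le\sqrt d$. This is the factorization behind the Kadets-Snobar theorem: the identity of $V$ has $2$-summing norm $\sqrt d$, and $2$-summing operators extend. See \cite{tj}.
\item If $X$ has type $p$ and cotype $q$, there is such a $T$ with $\|T\|\le Cd^{1/p-1/q}$, where $C$ does not depend on $V$. See \cite{krt,tj}.
\item If $X=L^q[0,1]$ with $2\le q<\infty$, then $V$ has a basis $\varphi_1,\dots,\varphi_d$ such that $\int\varphi_i\varphi_l\Phi^{q-2}=\delta_{il}$, where $\Phi=(\sum\varphi_i^2)^{1/2}$. This is Lewis's lemma \cite{lewis}.
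\end{itemize}

\begin{lemma}\label{gauss}
Every $X$ has property $G(\frac12,1)$. If $X$ has type $p$ and cotype $q$, it has $G(a,a+\frac12)$ with $a=\frac1p-\frac1q$. If $q$ is an even integer, $L^q[0,1]$ has $G(0,\frac{q-1}2)$.
\end{lemma}

\begin{proof}
For the first two statements, take $T$ as above with $\|T\|\le Cd^a$ and $C\ge1$. Let $g(z)=2d^{-a-1/2}\langle\xi,Tz\rangle$, where $\xi$ is a standard Gaussian vector in $\R^d$. Then $\EE\|g\|\le2C$. If $v\in V$ and $\|z-v\|\le\|z\|/(4Cd^a)$, then
\[|Tz|\ge\|v\|-Cd^a\|z-v\|\ge\|z\|/2.\]
So \eqref{G} holds with $K=4C$.

For the third, let $h=q-1$ and $q'=q/h\le2$, and note that $\int\Phi^q=d$. With independent standard Gaussians $\xi_{\mathbf i}$, $\mathbf i\in\{1,\dots,d\}^h$, put
\[\psi=\sum_{\mathbf i}\xi_{\mathbf i}\,\varphi_{i_1}\cdots\varphi_{i_h}\in L^{q'},\qquad g(z)=2d^{-h/q}\int\psi z.\]
At each point $\psi$ has standard deviation $\Phi^h$. Hence $\EE\|\psi\|_{q'}^{q'}\le\int\Phi^q=d$, and $\EE\|g\|\le2$. Suppose that $v=\sum c_i\varphi_i$ and $\|z-v\|\le\|z\|/4$. Since $q$ is even, H\"older's inequality gives
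\[\int zv^h\ge\|v\|^q-\|z-v\|\,\|v\|^h\ge\frac{\|z\|\,\|v\|^h}2,\qquad|c|^2=\int v^2\Phi^{q-2}\le d^{1-2/q}\|v\|^2.\]
Expanding $v^h$ and using the Cauchy-Schwarz inequality, we obtain
\[\EE\Bigl(\int\psi z\Bigr)^2=\sum_{\mathbf i}\Bigl(\int z\varphi_{i_1}\cdots\varphi_{i_h}\Bigr)^2\ge|c|^{-2h}\Bigl(\int zv^h\Bigr)^2\ge\frac{\|z\|^2}4\,d^{-h+2h/q}.\]
This is \eqref{G} with $a=0$, $b=h/2$ and $K=4$.
\end{proof}

\begin{proposition}\label{positive}
Suppose that $X$ has property $G(a,b)$, that $E\subset X$ is compact, and that $\tau=\tau(E)$ is finite with $a\tau<1$. Then the projection theorems hold for $E$ with factor
\[\gamma_0=\frac{1-a\tau}{1+(b-a)\tau}.\]
\end{proposition}

\begin{proof}
Fix $0<\gamma<\gamma_0$ and choose $\sigma>\tau$ such that
\begin{equation}\label{sigma}
\gamma\,(1+(b-a)\sigma)<1-a\sigma.
\end{equation}
For all $j$ from some $j_0\ge1$ on, $E$ lies within $2^{-j}$ of a subspace $V_j$ of dimension at most $d_j=\lceil2^{j\sigma}\rceil$. Take independent $g_j$ given by property $G(a,b)$ for $V_j$ and $d_j$, and put $g=\sum_{j\ge j_0}j^{-2}g_j$. This series converges in norm almost surely, and each $g(z)$ is a centred Gaussian variable. We claim that
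\begin{equation}\label{var}
(\EE\,g(z)^2)^{1/2}\ge c\|z\|^{1/\gamma}\quad\text{for all }z\in E-E.
\end{equation}
Here and below, $c$ and $C$ are positive constants independent of $z$ and $j$.

Let $\delta_j=2^{1-j}Kd_j^a$, which is comparable to $2^{-j(1-a\sigma)}$. Given $0\ne z\in E-E$, take the least $j\ge j_0$ with $\delta_j\le\|z\|$. Since $E$ is bounded, $\|z\|\le C2^{-j(1-a\sigma)}$. Also $\dist(z,V_j)\le2^{1-j}\le\|z\|/(Kd_j^a)$. By independence and \eqref{G},
\[(\EE\,g(z)^2)^{1/2}\ge j^{-2}d_j^{-b}\delta_j\ge cj^{-2}2^{-j(1+(b-a)\sigma)},\]
and \eqref{var} follows from \eqref{sigma}.

Let $\Gamma\colon X\to\R^k$ have $k$ independent copies of $g$ as its coordinates. Fix any projection $L_0$ into $\R^k$ and put $L=L_0+\Gamma$. Bounding the Gaussian density by its maximum, we get from \eqref{var} that
\begin{equation}\label{small}
\PP(|Lz|\le t)\le C\bigl(t\,\|z\|^{-1/\gamma}\bigr)^k\quad\text{for }t>0,\ 0\ne z\in E-E.
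\end{equation}
The operator $\Gamma$ takes values in a separable Banach space, so its law gives positive measure to a compact set. After conditioning on this set, we see that any Borel property which $L$ has almost surely, for every $L_0$, is prevalent.

To prove (A), let $0<u<\min\{k,\gamma\dimH E\}$. Frostman's lemma for compact metric spaces \cite[Chapter 8]{mattila} gives a probability measure $\nu$ on $E$ with $\iint\|x-y\|^{-u/\gamma}\,d\nu\,d\nu<\infty$. As $u<k$, \eqref{small} implies that $\EE|Lz|^{-u}\le C\|z\|^{-u/\gamma}$. By Fubini's theorem, almost surely
\[\iint|Lx-Ly|^{-u}\,d\nu(x)\,d\nu(y)<\infty.\]
This is a Borel condition on $L$, and it implies that $\dimH L(E)\ge u$. Intersecting the resulting prevalent sets over all rational $\gamma$ and $u$ gives (A).

To prove (B), let $0<\theta<\gamma_0(1-2\dimB E/k)$. Choose $\gamma<\gamma_0$ above and $d>\dimB E$ so that $2d<k(1-\theta/\gamma)$. The set
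\[Z_n=\{z\in E-E:\|z\|\ge2^{-n\theta}\}\]
contains a $2^{-n}$-dense subset with at most $C2^{2dn}$ points. By \eqref{small}, the probability that $|Lz|\le n2^{-n}$ at one of these points is at most $Cn^k2^{n(2d-k+k\theta/\gamma)}$, which is summable in $n$. By the Borel-Cantelli lemma, almost surely there is an $n_0$ such that
\[|Lz|\ge(n-\|L\|)2^{-n}\ge2^{-n}\quad\text{for all }n\ge n_0\text{ and }z\in Z_n.\]
For $0\ne z\in E-E$, use the least $n\ge n_0$ with $z\in Z_n$. This shows that $\inf|Lz|\,\|z\|^{-1/\theta}>0$, where the infimum is over all such $z$. This is again a Borel condition on $L$, and (B) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
There is nothing to prove when the factor is $0$. Otherwise we apply Lemma \ref{gauss} and Proposition \ref{positive}. Property $G(\frac12,1)$ gives the factor $(2-\tau)/(2+\tau)$ for $\tau<2$. If $X$ has type $2$ and cotype $q<\infty$, property $G(\frac12-\frac1q,1-\frac1q)$ gives $\gamma_q(\tau)$ for $\tau\le2$, and we let $q$ decrease to $q(X)$. This applies to $L^q[0,1]$ with $q$ even, and for this space property $G(0,\frac{q-1}2)$ covers the range $\tau\ge2$.
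\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
If $p(X)=q(X)=2$, then $X$ has property $G(a,a+\frac12)$ for arbitrarily small $a>0$. For $\tau(E)<\infty$, we let $a\to0$ in Proposition \ref{positive} and obtain the factor $1/(1+\tau(E)/2)$. For $\tau(E)=\infty$ there is nothing to prove.

For the converse, it is enough to find a compact $E$ with $\dimH E=1$ and $\tau(E)\le1$ all of whose projections have dimension less than $1/(1+\tau(E)/2)$. If $q=q(X)>2$, Theorem \ref{thm} with $s=\tau=1$ provides such a set, because $\gamma_q(1)<2/3$. If $p(X)<2$, we build $E$ from the blocks of Proposition \ref{blocks}(b) with $s=D=1$. Then $\dimH E=1$ by Lemma \ref{dim} and $\tau(E)<1$ by Proposition \ref{thick}. By Proposition \ref{proj}, every projection of $E$ has dimension at most $2/3<1/(1+\tau(E)/2)$.
\end{proof}

These results determine the best factor valid in all Banach spaces, and the best factor in each space without cotype, but not the best factor in every individual space. In particular, we do not know whether \eqref{claim} holds in $L^1$, or whether $\gamma_q(\tau)$ is attained in $L^q$ for $\tau>2$ when $q>2$ is finite and not an even integer.

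\begin{thebibliography}{99}

\bibitem{alman-williams}
J.~Alman and R.~Williams,
\textit{Probabilistic rank and matrix rigidity},
Proc. 49th ACM Symposium on Theory of Computing (2017), 641--652.

\bibitem{bcw}
D.~Bate, M.~Cs\"ornyei and B.~Wilson,
\textit{The Besicovitch-Federer projection theorem is false in every infinite-dimensional Banach space},
Israel J. Math., {\bf 220} (2017), 175--188.

\bibitem{dvore}
A.~Dvoretzky and C.~A.~Rogers,
\textit{Absolute and unconditional convergence in normed linear spaces},
Proc. Natl. Acad. Sci. USA, {\bf 36} (1950), 192--197.

\bibitem{foias-olson}
C.~Foias and E.~Olson,
\textit{Finite fractal dimension and H\"older-Lipschitz parametrization},
Indiana Univ. Math. J., {\bf 45} (1996), 603--616.

\bibitem{hk}
B.~R.~Hunt and V.~Yu.~Kaloshin,
\textit{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces},
Nonlinearity, {\bf 12} (1999), 1263--1275.

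\bibitem{hsy}
B.~R.~Hunt, T.~Sauer and J.~A.~Yorke,
\textit{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces},
Bull. Amer. Math. Soc., {\bf 27} (1992), 217--238.

\bibitem{kashin}
B.~S.~Kashin,
\textit{On Kolmogorov diameters of octahedra},
Dokl. Akad. Nauk SSSR, {\bf 214} (1974), 1024--1026.

\bibitem{krt}
H.~K\"onig, J.~R.~Retherford and N.~Tomczak-Jaegermann,
\textit{On the eigenvalues of $(p,2)$-summing operators and constants associated with normed spaces},
J. Funct. Anal., {\bf 37} (1980), 88--126.

\bibitem{lewis}
D.~R.~Lewis,
\textit{Finite dimensional subspaces of $L_p$},
Studia Math., {\bf 63} (1978), 207--212.

\bibitem{malykhin}
Yu.~Malykhin,
\textit{Matrix and tensor rigidity and $L_p$-approximation},
J. Complexity, {\bf 72} (2022), 101651.

\bibitem{mane}
R.~Ma\~n\'e,
\textit{On the dimension of the compact invariant sets of certain non-linear maps},
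Lecture Notes in Math., {\bf 898}, Springer (1981), 230--242.

\bibitem{margaris-robinson}
A.~Margaris and J.~C.~Robinson,
\textit{Embedding properties of sets with finite box-counting dimension},
Nonlinearity, {\bf 32} (2019), 3523--3547.

\bibitem{mattila}
P.~Mattila,
\textit{Geometry of sets and measures in Euclidean spaces},
Cambridge Univ. Press, (1995).

\bibitem{maurey-pisier}
B.~Maurey and G.~Pisier,
\textit{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach},
Studia Math., {\bf 58} (1976), 45--90.

\bibitem{ohk}
W.~Ott, B.~Hunt and V.~Kaloshin,
\textit{The effect of projections on fractal sets and measures in Banach spaces},
Ergodic Theory Dynam. Systems, {\bf 26} (2006), 869--891.

\bibitem{robinson}
J.~C.~Robinson,
\textit{Linear embeddings of finite-dimensional subsets of Banach spaces into Euclidean spaces},
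Nonlinearity, {\bf 22} (2009), 711--728.

\bibitem{robinson-book}
J.~C.~Robinson,
\textit{Dimensions, embeddings, and attractors},
Cambridge Univ. Press, (2011).

\bibitem{tj}
N.~Tomczak-Jaegermann,
\textit{Banach-Mazur distances and finite-dimensional operator ideals},
Longman, Harlow, (1989).

\end{thebibliography}
\end{document}
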